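\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Steklov eigenvalues with an obstacle]{Isoperimetric inequalities for the Steklov and Steklov--Neumann eigenvalue problems with an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Brock's inequality to domains with holes. In every dimension, the spherical shell is the only maximizer of the first nontrivial Steklov--Neumann eigenvalue when the volumes of the domain and of the obstacle are given. No assumption is made on the shape, the position or the number of the holes, or on the shape of the outer boundary. The same conclusion holds for the first nontrivial Steklov eigenvalue if the obstacle is a ball, and for all doubly connected planar domains. For spherical obstacles we also prove a global stability estimate with the sharp exponent, and we show that the analogous inequality for the second Steklov--Dirichlet eigenvalue is false.
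\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$, let $\Omega_0\subset\R^n$ be a bounded Lipschitz domain, and let $K\Subset\Omega_0$ be a nonempty open set with Lipschitz boundary such that $\Omega:=\Omega_0\setminus\overline K$ is connected. We call $K$ the obstacle; it may have several components. For $\delta\in\{0,1\}$ we consider the problem
\begin{equation}\label{problem}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\de_\nu u=\lambda u&\text{on }\de\Omega_0,\\
\de_\nu u=\delta\lambda u&\text{on }\de K,
\end{cases}
\end{equation}
with $\nu$ the unit normal pointing out of $\Omega$. Its first nontrivial eigenvalue is
\begin{equation}\label{minimum}
\lambda_\delta(\Omega)=\min\left\{\int_\Omega|\nabla w|^2\,dx\ :\ w\in H^1(\Omega),\ \int w^2\,dm_\delta=1,\ \int w\,dm_\delta=0\right\},
\end{equation}
where $m_\delta:=\mathcal H^{n-1}|_{\de\Omega_0}+\delta\,\mathcal H^{n-1}|_{\de K}$. Thus $\mu_1(\Omega):=\lambda_0(\Omega)$ is the first nontrivial Steklov--Neumann eigenvalue, and $\sigma_1(\Omega):=\lambda_1(\Omega)$ is the usual first nontrivial Steklov eigenvalue of $\Omega$. We address the following question.
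\begin{center}
\emph{Which outer boundary and which obstacle make $\mu_1$ and $\sigma_1$ largest,\\ when the volumes of $\Omega$ and of $K$ are given?}
\end{center}

\medskip
\noindent{\bf Main Theorem.} {\it Let $A_{r,R}=B_R\setminus\overline{B_r}$ be the spherical shell with $|B_r|=|K|$ and $|A_{r,R}|=|\Omega|$. Then
\begin{equation}\label{mainN}
\mu_1(\Omega)\le\mu_1(A_{r,R})=\frac1R\,\frac{(n-1)(R^n-r^n)}{(n-1)R^n+r^n}.
\end{equation}
If $K$ is a ball, or if $n=2$ and $\Omega$ is doubly connected, then also
\begin{equation}\label{mainS}
\sigma_1(\Omega)\le\sigma_1(A_{r,R}).
\end{equation}
In both inequalities, equality occurs only for translates of $A_{r,R}$.}
\medskip

For an arbitrary obstacle, in any dimension, we prove that the shell maximizes $\sigma_1$ when $|\Omega_0|$ and $|K|^2/P(K)$ are given, $P$ being the perimeter (Theorem \ref{main}). We do not know whether \eqref{mainS} itself holds for every obstacle. When $K=B_r$, both inequalities are stable. In Theorem \ref{stability} we find $C=C(n,r,R)>0$ such that
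\[
\lambda_\delta(A_{r,R})\ge\lambda_\delta(\Omega)\left(1+C\,|\Omega\triangle A_{r,R}|^2\right),
\]
without assuming that $\Omega$ is close to the shell.

If there is no obstacle, the ball maximizes $\sigma_1$ at given volume. This is the theorem of Brock \cite{B}, whose sharp quantitative form is in \cite{BDR}; for the perimeter constraint see \cite{W,BFNT}. Prescribing the volume of the holes together with that of the domain goes back to the theorem of P\'olya and Weinstein on torsional rigidity \cite{PW}.

Paoli, Piscitelli and Sannipoli \cite{PPS} raised the question above for a fixed spherical obstacle carrying the Dirichlet condition. Denote the eigenvalues of that problem by $\tau_1<\tau_2\le\cdots$. They proved that the shell maximizes $\tau_1$ among nearly spherical sets, with a quadratic remainder. Convex sets contained in a suitable ball were treated in \cite{GPPS}. We do not study $\tau_1$, which tends to zero as the obstacle shrinks. The eigenvalues that converge to the one in Brock's theorem are $\mu_1$, $\sigma_1$ and $\tau_2$, and they present a further difficulty. Their test functions must satisfy an orthogonality condition. In Brock's proof this is obtained by moving the origin, but the eigenfunctions of the shell have to be centered at the obstacle.

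To our knowledge, \eqref{mainN} and \eqref{mainS} were known only for spherical obstacles and in special situations. When $\Omega_0$ is also a ball, \eqref{mainS} is due to Ftouhi \cite{Ft} and \eqref{mainN} to Basak, Paoli, Sannipoli and Verma \cite{BPSV}. In the same setting, Diao and Zhang \cite{DZ} showed that $\sigma_1$ decreases with the distance between the centers. Basak and Verma \cite{BV} compared the first $n$ eigenvalues of both problems with those of the shell, provided that $\Omega_0$ has symmetry of order four about the center of the obstacle. The corresponding result for $\tau_2,\dots,\tau_{n+1}$ is in \cite{BCV}. For a fixed $\Omega_0$ and a vanishing spherical hole, see \cite{BPSV,Sa}. The Main Theorem shows that no symmetry is needed for $\mu_1$ and $\sigma_1$. By contrast, we prove in Proposition \ref{dirichlet} that the shell does not maximize $\tau_2$ in general.

The proof has two steps. Let $R=1$. First, in place of the eigenfunctions of the shell, we use the components of $x+W$, where $W$ is a multiple of the Newtonian field generated by the density $\chi_K/|K|-\chi_{\Omega_0}/|\Omega_0|$. Fields of this kind, and the computation of their energy by Plancherel's theorem, come from the theory of the Hashin--Shtrikman bounds (see \cite{HS,KM}). Indeed, $R\mu_1(A_{r,R})$ is the Hashin--Shtrikman upper bound for the conductivity of a porous medium. The energy of $x+W$ in $\Omega$ is smaller than in the case of the shell by at least the energy of $W$ outside $\Omega_0$.

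The second step, which is the main new ingredient, shows that this gain compensates for any loss in the boundary integral:
\begin{equation}\label{keyintro}
\int_{\de\Omega_0}|x-a+W|^2\dH+\int_{\R^n\setminus\Omega_0}|\nabla W|^2\,dx\ge P(B_1)\qquad\text{for all }a\in\R^n.
\end{equation}
Since $a$ is arbitrary, the orthogonality condition can now be met. For $W=0$, \eqref{keyintro} is the weighted isoperimetric inequality of \cite{BBMP} on which Brock's theorem rests. We prove \eqref{keyintro} by conformal mapping if $n=2$. If $n\ge3$ we use the divergence theorem, as is done in \cite{BDR} for $W=0$, but with a vector field that depends nonlinearly on $W$.

In Section \ref{sec2} we describe the eigenfunctions of the shell, construct the test functions and give the counterexample for $\tau_2$. Section \ref{sec3} contains the proofs of \eqref{keyintro}, of the Main Theorem and of the stability estimate.

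\section{The Eigenvalue Problem}\label{sec2}
We write $B_s(y)$ for the open ball of radius $s$ and center $y$, and we set $B_s=B_s(0)$ and $\omega_n=|B_1|$. The norm of a matrix is the Hilbert--Schmidt norm, and $I$ is the identity matrix. The sets $\Omega_0$, $K$ and $\Omega$ are always as in the Introduction. Since $\lambda_\delta(t\Omega)=t^{-1}\lambda_\delta(\Omega)$, in all the proofs we take $R=1$, so that
\[
|\Omega_0|=\omega_n,\qquad \theta:=\frac{|K|}{|\Omega_0|}=r^n\in(0,1).
\]
The exterior and the Fraenkel asymmetry of $\Omega_0$ are denoted by
\[
E:=\R^n\setminus\overline{\Omega_0},\qquad \cF:=\min_{y\in\R^n}|\Omega_0\triangle B_1(y)|.
\]
Applying \eqref{minimum} to each component, we have
\begin{equation}\label{vector}
\lambda_\delta(\Omega)\int|V|^2\,dm_\delta\le\int_\Omega|\nabla V|^2\,dx\qquad\text{if }V\in H^1(\Omega;\R^n),\ \int V\,dm_\delta=0.
\end{equation}

\subsection{Eigenvalues and eigenfunctions of the spherical shell}
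The spectrum of the shell is known (see \cite{Ft,BV}). We need it in the following form.

\begin{lem}\label{shell}
Let $0<s<1$, $\delta\in\{0,1\}$ and $\lambda=\lambda_\delta(A_{s,1})$. Set
\begin{equation}\label{alphabeta}
\beta=\frac{1-\lambda}{n},\qquad\alpha=1-\beta,
\end{equation}
and, for $0<t<1$,
\[
\gamma(t)=\alpha+\frac\beta t,\qquad \cE(t)=(1-t)\left(\alpha^2+(n-1)\frac{\beta^2}{t}\right).
\]
Then $0<\lambda\le1-s^n$, so that $\alpha,\beta>0$, and
\begin{align}
(n-1-\delta\lambda s)\,\gamma(s^n)&=n\alpha,\label{innerbc}\\
\cE(t)&\le\lambda\left(1+\delta s^{n+1}\gamma(t)^2\right)\qquad\text{for }s^n\le t<1.\label{shellineq}
\end{align}
\end{lem}

\begin{proof}
The test function $x_1$ gives $\lambda\le1-s^n$. We separate variables. A nonconstant radial eigenfunction exists only for $\delta=1$, and its eigenvalue is $(1+s^{1-n})/\int_s^1t^{1-n}\,dt>1$. For a given radial profile, the Rayleigh quotient increases with the degree of the spherical harmonic. Hence $\lambda$ has eigenfunctions of degree one,
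\[
u_i=\left(\alpha+\beta|x|^{-n}\right)x_i,\qquad i=1,\dots,n,
\]
for some $\alpha,\beta$. The condition on $\de B_1$ reads $\alpha-(n-1)\beta=\lambda(\alpha+\beta)$. So we can normalize $\alpha+\beta=1$, and we get \eqref{alphabeta}. The condition on $\de B_s$ is \eqref{innerbc}.

We have $\sum_i|\nabla u_i|^2=n\alpha^2+n(n-1)\beta^2|x|^{-2n}$. Summing the identities $\int|\nabla u_i|^2\,dx=\lambda\int u_i^2\,dm_\delta$, we obtain equality in \eqref{shellineq} at $t=s^n$. For $t\ge s^n$ and $p=\beta/t$,
\[
\frac{d}{dt}\left(\cE(t)-\delta\lambda s^{n+1}\gamma(t)^2\right)\le-\alpha^2-(n-1)p^2+2\lambda s(\alpha+p)p\le\left((1+\lambda s)^2-n\right)p^2.
\]
The last term is negative, because $\lambda s\le s(1-s^n)$, which is less than $2/5$ if $n=2$, less than $1/2$ if $n=3$, and less than $1$ if $n\ge4$. This proves \eqref{shellineq}.
\end{proof}

Equation \eqref{innerbc} is equivalent to
\[
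(1-\lambda)(n-1-\delta\lambda s)=s^n(1+\delta\lambda s)(n-1+\lambda).
\]
For $\delta=0$ this gives the value in \eqref{mainN}. For $\delta=1$, $\sigma_1(A_{s,1})$ is the smaller root.

\subsection{Test functions adapted to the obstacle}
For a bounded measurable set $D$, let
\[
F_D(x)=\frac1{\omega_n}\int_D\frac{x-y}{|x-y|^n}\,dy.
\]
This field is bounded and continuous, belongs to $H^1_{\rm loc}(\R^n;\R^n)$, and is real analytic outside $\overline D$. The matrix $\nabla F_D$ is symmetric and $\dv F_D=n\chi_D$. Moreover, $F_{B_s}(x)=x$ in $B_s$ and $F_{B_s}(x)=s^nx/|x|^n$ outside. Given $\alpha,\beta$ with $\alpha+\beta=1$, and $\gamma(\cdot)$, $\cE(\cdot)$ as above, we define
\begin{equation}\label{test}
W=\beta\left(\theta^{-1}F_K-F_{\Omega_0}\right),\qquad U=x+W,\qquad\gamma=\gamma(\theta).
\end{equation}
The function $f:=\dv W=n\beta(\theta^{-1}\chi_K-\chi_{\Omega_0})$ has integral zero. Therefore
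\begin{equation}\label{divU}
W=O(|x|^{-n})\ \text{ as }|x|\to\infty,\qquad
\dv U=\begin{cases}n\gamma&\text{in }K,\\ n\alpha&\text{in }\Omega,\\ n&\text{in }E.\end{cases}
\end{equation}
If $\Omega=A_{r,1}$, then $U=(\alpha+\beta|x|^{-n})x$ in $\Omega$, $U=\gamma x$ in $K$ and $W=0$ in $E$.

\begin{lem}\label{energy}
For every $\Omega$,
\[
\int_\Omega|\nabla U|^2\,dx=n\omega_n\cE(\theta)-\int_E|\nabla W|^2\,dx-\int_K|\nabla U-\gamma I|^2\,dx.
\]
\end{lem}

\begin{proof}
The Fourier transform of $\nabla W$ is $|\xi|^{-2}(\xi\otimes\xi)\hat f$. Hence
\[
\int_{\R^n}|\nabla W|^2\,dx=\int_{\R^n}f^2\,dx=n^2\omega_n\beta^2(\theta^{-1}-1).
\]
Since $|\nabla U|^2=n+2f+|\nabla W|^2$, it follows that
\[
\int_{\Omega_0}|\nabla U|^2\,dx=n\omega_n\left(1+n\beta^2(\theta^{-1}-1)\right)-\int_E|\nabla W|^2\,dx.
\]
In $K$ we have $|\nabla U|^2=n\gamma^2+|\nabla U-\gamma I|^2$, by \eqref{divU}. We subtract the integral over $K$ and use the identity $1+n\beta^2(\theta^{-1}-1)-\theta\gamma^2=\cE(\theta)$.
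\end{proof}

\subsection{A counterexample for the Dirichlet obstacle}
Recall that $\tau_2$ is the second eigenvalue of \eqref{problem} when the condition on $\de K$ is replaced by $u=0$. The next result is not used later. It shows that the Main Theorem depends on the boundary condition.

\begin{prop}\label{dirichlet}
Let $n\ge2$. For every sufficiently small $r>0$ there are an ellipsoid $\Omega_0$ of volume $\omega_n$ and a ball $K\Subset\Omega_0$ of radius $r$ such that $\tau_2(\Omega_0\setminus\overline K)>\tau_2(A_{r,1})$.
\end{prop}

\begin{proof}
The $n$ eigenfunctions $(1-r^n|x|^{-n})x_i$ give $\tau_2(A_{r,1})\le1+O(r^n)$.

Let $\Lambda={\rm diag}(n-1,-1,\dots,-1)$ and $\Omega_0=e^{t\Lambda}B_1$, with $t>0$ small. Let $K=B_r(p)$, where $p=(\frac12,0,\dots,0)$. The Steklov eigenvalue $1$ of $B_1$ splits into eigenvalues $s_1,\dots,s_n$ of $\Omega_0$, and all the other nonzero Steklov eigenvalues of $\Omega_0$ exceed $3/2$. The eigenfunction $\phi_i$ of $s_i$, normalized in $L^2(\de\Omega_0)$, is odd in $x_i$ and even in the other variables. In this symmetry class the eigenvalue is simple. By analytic perturbation theory \cite{Ka}, $\phi_i=\omega_n^{-1/2}x_i+O(t)$ in $H^1(\Omega_0)$, and so
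\[
s_i=\frac{|\Omega_0|}{\int_{\de\Omega_0}x_i^2\dH}+O(t^2)=1-\frac{2(n+1)}{n+2}\Lambda_{ii}\,t+O(t^2).
\]
Note that $\phi_i(p)=0$ for $i\ge2$, while $\phi_1(p)$ stays away from zero.

Let $u\in H^1(\Omega_0)$ vanish in $K$ and have mean zero on $\de\Omega_0$, and let $\phi$ be the harmonic function with the same trace on $\de\Omega_0$. The function $u-\phi$, extended by zero, has mean $-\phi(p)$ on $\de B_r(p)$ and vanishes on $\de B_2(p)$. Taking spherical means about $p$, we get
\[
\int_{\Omega_0}|\nabla(u-\phi)|^2\,dx\ge\eps\,\phi(p)^2,\qquad\eps:=n\omega_n\Big(\int_r^2\rho^{1-n}\,d\rho\Big)^{-1}.
\]
Write $\phi=\sum_ib_i\phi_i+g$, with $g$ orthogonal to $1,\phi_1,\dots,\phi_n$ in $L^2(\de\Omega_0)$. Then $g(p)^2\le C(n)\int_{\Omega_0}|\nabla g|^2\,dx$ and $\phi(p)^2\ge\frac12b_1^2\phi_1(p)^2-g(p)^2$. Hence
\[
\int_{\Omega_0}|\nabla u|^2\,dx\ge\Big(s_1+\frac\eps2\phi_1(p)^2\Big)b_1^2+\sum_{i=2}^ns_ib_i^2+(1-C(n)\eps)\int_{\Omega_0}|\nabla g|^2\,dx.
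\]
We take $t$ equal to a small fixed multiple of $\eps$. For small $r$, the right-hand side is then at least $(1+c\eps)\int_{\de\Omega_0}u^2\dH$, with $c=c(n)>0$. By the max-min principle, $\tau_2(\Omega_0\setminus\overline K)\ge1+c\eps$. Since $r^n=o(\eps)$ as $r\to0$, the proof is complete.
\end{proof}

\section{Main result}\label{sec3}
We now state the complete result. It contains the Main Theorem, because the radius $\varrho$ below equals $r$ when $K$ is a ball. In general $\varrho\le r$, by the isoperimetric inequality.

\begin{thm}\label{main}
Let $n\ge2$ and $\Omega=\Omega_0\setminus\overline K$. Define $R$, $r$ and $\varrho$ by
\[
|B_R|=|\Omega_0|,\qquad|B_r|=|K|,\qquad\frac{|B_\varrho|^2}{P(B_\varrho)}=\frac{|K|^2}{P(K)}.
\]
Then:
\begin{enumerate}
\item[(i)] $\mu_1(\Omega)\le\mu_1(A_{r,R})$;
\item[(ii)] $\sigma_1(\Omega)\le\sigma_1(A_{\varrho,R})$;
\item[(iii)] $\sigma_1(\Omega)\le\sigma_1(A_{r,R})$, if $n=2$ and $\Omega$ is doubly connected.
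\end{enumerate}
In each case, equality holds if and only if $\Omega_0$ and $K$ are concentric balls.
\end{thm}

We begin with some facts on conformal maps (see \cite{Po}). We identify $\R^2$ with $\C$. Let $\Gamma$ be a Lipschitz Jordan curve, let $G$ be its exterior, and let
\[
\psi(\zeta)=c\,\zeta+\sum_{k\ge0}d_k\zeta^{-k},\qquad c>0,
\]
be the conformal map of $\{|\zeta|>1\}$ onto $G$. The number $c$ is the logarithmic capacity of $\Gamma$. By the area theorem, the region enclosed by $\Gamma$ has area
\begin{equation}\label{area}
\pi\Big(c^2-\sum_{k\ge1}k|d_k|^2\Big).
\end{equation}
The map $\psi$ extends to a homeomorphism between the closures. The function
\[
g=\sqrt{\psi'}=\sqrt c+\sum_{j\ge2}g_j\zeta^{-j}
\]
belongs to the Hardy space $H^2$, and the arc length on $\Gamma$ is $ds=|g(e^{i\vartheta})|^2\,d\vartheta$.

Let $\cD(G)$ be the space of holomorphic functions on $G\cup\{\infty\}$ with finite Dirichlet integral. Such functions are of class $H^1$ up to $\Gamma$. For $h\in\cD(G)$ we write $h\circ\psi=\sum_{k\ge0}h_k\zeta^{-k}$, so that $\int_G|h'|^2\,dx=\pi\sum_kk|h_k|^2$.

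\begin{lem}\label{planar}
For every $h\in\cD(G)$,
\begin{equation}\label{hol}
\int_\Gamma|z+h|^2\,ds\ge2\pi c^3.
\end{equation}
If the area enclosed by $\Gamma$ is at least $\pi$, then also
\begin{equation}\label{antihol}
\frac1{2\pi}\int_\Gamma|z+\bar h|^2\,ds+\sum_{k\ge2}k|h_k|^2\ge|c+h_1|^2.
\end{equation}
\end{lem}

\begin{proof}
By the continuity of the trace, we may assume that only finitely many $h_k$ are nonzero. Then $h$ is continuous up to $\Gamma$. For a continuous function $V$ on $\Gamma$, Bessel's inequality gives $\int_\Gamma|V|^2\,ds\ge2\pi|\ell(V)|^2$, where $\ell(V)$ is the coefficient of $e^{i\vartheta}$ in the Fourier series of $(V\circ\psi)g$. Since $\ell(z+h)=c^{3/2}$, we obtain \eqref{hol}. Similarly,
\begin{equation}\label{coefficient}
\ell(z+\bar h)=\sqrt c\,(c+\bar h_1)+\sum_{j\ge2}\bar h_{j+1}g_j.
\end{equation}
On the circle $|\zeta|=t>1$, the mean of $|\psi'|^2=|g|^4$ is at least the square of the mean of $|g|^2$. Hence
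\[
\sum_{k\ge1}k^2|d_k|^2t^{-2k-2}\ge2c\sum_{j\ge2}|g_j|^2t^{-2j}.
\]
We multiply by $2t$ and integrate over $(1,\infty)$. By \eqref{area} and the assumption on the area,
\[
\sum_{j\ge2}\frac{|g_j|^2}{j-1}\le\frac1{2c}\sum_{k\ge1}k|d_k|^2\le\frac{c^2-1}{2c}\le c-1.
\]
Let $T=\sum_{k\ge2}k|h_k|^2$. Using \eqref{coefficient} and the Cauchy--Schwarz inequality twice, we find
\[
\sqrt c\,|c+h_1|\le|\ell(z+\bar h)|+\sqrt{c-1}\,\sqrt T\le\sqrt c\,\left(|\ell(z+\bar h)|^2+T\right)^{1/2},
\]
which implies \eqref{antihol}.
\end{proof}

The key estimate is the following quantitative form of \eqref{keyintro}.

\begin{prop}\label{key}
Let $\Omega_0\subset\R^n$ be a bounded Lipschitz domain with $|\Omega_0|=\omega_n$. Let $W\in H^1_{\rm loc}(\R^n;\R^n)$ be continuous. Assume that $\nabla W$ is symmetric and trace free in $E$, and that $W=O(|x|^{-n})$ at infinity. Then, for every $a\in\R^n$,
\begin{equation}\label{keyineq}
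\int_{\de\Omega_0}|x-a+W|^2\dH+\int_E|\nabla W|^2\,dx\ge n\omega_n+\kappa_n\cF^2,
\end{equation}
where $\kappa_n>0$ depends only on $n$.
\end{prop}

\begin{proof}
After a translation, $a=0$. Note that $W$ is harmonic in $E$.

\smallskip
{\bf Case 1: $n=2$.} Let $G$ be the unbounded component of $E$. Its boundary is a Lipschitz Jordan curve $\Gamma\subset\de\Omega_0$ enclosing an area at least $\pi$. The assumptions mean that $W=\bar h$ in $G$, with $h\in\cD(G)$ and $h_0=h_1=0$. Since $|\nabla W|^2=2|h'|^2$, \eqref{antihol} shows that the left-hand side of \eqref{keyineq} is at least $2\pi c^2$.

By \eqref{area}, we can define $\eps\ge0$ by $\eps^2=c^2-1$, and $\sum_kk|d_k|^2\le\eps^2$. It remains to show that $\cF\le C\eps$, with $C$ an absolute constant. Estimates of this type are known \cite{HHW}, and we include a proof.

The cases $\eps=0$ and $\eps\ge1$ are clear. Otherwise, let $t=1+\eps$ and $q(\zeta)=\sum_{k\ge1}d_k\zeta^{-k}$. On $|\zeta|=t$, the mean of $|q|^2$ is at most $\eps^2$, and the mean of $|q'|^2$ is at most $\eps^2\sup_kkt^{-2k}\le1$. A point of $\Omega_0\setminus\overline{B_{ct}(d_0)}$ has winding number $1$ with respect to $\psi(\{|\zeta|=t\})$, and winding number $0$ with respect to $\de B_{ct}(d_0)$. So it lies on the segment from $c\zeta+d_0$ to $\psi(\zeta)$, for some $\zeta$ with $|\zeta|=t$. By the area formula,
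\[
\frac{\cF}{2}\le|\Omega_0\setminus B_1(d_0)|\le\pi(c^2t^2-1)+\int_{|\zeta|=t}|q|\,(c+|q'|)\,|d\zeta|\le C\eps.
\]

\smallskip
{\bf Case 2: $n\ge3$.} Write $\rho=|x|$ and $M=\nabla W$, and set
\[
L=\max\{1,\rho\},\qquad b=\frac{1-L^{-n}}{n},\qquad S=x+2W,\qquad Z=S+bx.
\]
We shall apply the divergence theorem in $E$ to the field
\begin{equation}\label{calibration}
\Phi=\eta Z,\qquad\eta=\frac{|S+x|^2}{2N},\qquad N=L^2+|S|^2.
\end{equation}
It is continuous and belongs to $H^1_{\rm loc}$, and $0\le\eta\le1$. We have $b\rho\le L-1\le(L^2-1)/2$, so that $2|Z|\le2|S|+L^2-1\le N$. Since $S+x=2(x+W)$, it follows that
\begin{equation}\label{boundPhi}
|\Phi|\le|x+W|^2.
\end{equation}
We claim that
\begin{equation}\label{divPhi}
\dv\Phi\le n+1+|M|^2-\frac n2(1-\rho^2)_+\qquad\text{a.e. in }E.
\end{equation}
Regard $\eta$ as a function of the independent variables $x$ and $S$, with partial gradients $\eta_x$ and $\eta_S$. In $E$ we have $\nabla S=I+2M$ and $\dv Z=n+\chi_{\{\rho>1\}}$. Thus
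\begin{equation}\label{chain}
\dv\Phi=(n+\chi_{\{\rho>1\}})\,\eta+Z\cdot(\eta_x+\eta_S)+2\,\eta_S\cdot MZ.
\end{equation}

Suppose first that $\rho<1$. Then $Z=S$, $N=1+|S|^2$ and
\[
\eta_x=\frac{S+x}{N},\qquad\eta_S=\frac{S+x-2\eta S}{N}.
\]
Let $\xi=1+\rho^2-2\eta$. It is nonnegative, because $|S+x|^2\le(1+|S|^2)(1+\rho^2)$. From the identity $2S\cdot(S+x)=2\eta N+|S|^2-\rho^2$ we get
\[
S\cdot(\eta_x+\eta_S)=1-\frac\xi N,\qquad|\eta_S|^2=\frac{2\eta\xi}{N^2}.
\]
As $|S|^2\le N^2/4$, we have $2\eta_S\cdot MS\le|M|^2+|\eta_S|^2|S|^2\le|M|^2+\xi/2$. Hence \eqref{chain} gives
\[
\dv\Phi\le\frac n2(1+\rho^2-\xi)+1+|M|^2+\frac\xi2,
\]
and \eqref{divPhi} follows.

Suppose now that $\rho>1$. Then $N=\rho^2+|S|^2$. With $t=2S\cdot x/N\in[-1,1]$, we have
\[
\eta=\frac{1+t}2,\qquad\eta_x=\frac{S-tx}{N},\qquad\eta_S=\frac{x-tS}{N},\qquad|\eta_S|^2=\frac{\rho^2(1-t^2)}{N^2}.
\]
Since $M$ is symmetric and trace free, $|MZ|^2\le\frac{n-1}{n}|M|^2|Z|^2$. Using also $1-t^2\le2(1-t)$, we get
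\[
2\eta_S\cdot MZ\le|M|^2+\frac{2(n-1)}{n}\,(1-t)\,\frac{\rho^2|Z|^2}{N^2}.
\]
Therefore, by \eqref{chain},
\[
\dv\Phi\le n+1+|M|^2-(1-t)\Big(\frac{n+1}2-Q\Big),
\]
where
\[
Q:=\frac{Z\cdot(S+x)}{N}+\frac{2(n-1)}{n}\,\frac{\rho^2|Z|^2}{N^2}.
\]
Let $v=\rho^2/N\in(0,1]$. Since $t\le1$ and $0\le b\le1/3$,
\begin{align*}
\frac{Z\cdot(S+x)}{N}&=1-v+bv+\frac{(1+b)t}{2}\le\frac53-\frac23v,\\
\frac{|Z|^2}{N}&=1-v+bt+b^2v\le\frac43-\frac89v.
\end{align*}
We conclude that
\begin{align*}
Q&\le\frac53+\frac{10}9v-\frac{32}{27}v^2\le\frac53+\frac{25}{96}<2&&\text{if }n=3,\\
Q&\le\frac53+2v-\frac{16}9v^2\le\frac53+\frac9{16}<\frac52&&\text{if }n\ge4.
\end{align*}
In both cases $Q<(n+1)/2$, and \eqref{divPhi} is proved.

As $\rho\to\infty$ we have $1-\eta=2|W|^2/N=O(\rho^{-2n-2})$, and so
\[
\Phi=\frac{n+1}{n}\,x-\frac{x}{n\rho^n}+O(\rho^{-n}).
\]
The flux of $\Phi$ through $\de B_T$ is therefore $(n+1)|B_T|-\omega_n+o(1)$ as $T\to\infty$. We integrate \eqref{divPhi} over $E\cap B_T$, whose volume is $|B_T|-\omega_n$, and let $T\to\infty$. This gives
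\[
\int_{\de\Omega_0}\Phi\cdot\nu\dH+\int_E|M|^2\,dx\ge n\omega_n+\frac n2\int_{B_1\setminus\Omega_0}(1-\rho^2)\,dx.
\]
In $B_1$ we have $\frac n2(1-\rho^2)\ge1-\rho^n$. Among the subsets of $B_1$ of given volume, the integral of $1-\rho^n$ is smallest on a shell adjacent to $\de B_1$. Hence the last term is at least $|B_1\setminus\Omega_0|^2/(2\omega_n)\ge\cF^2/(8\omega_n)$. Together with \eqref{boundPhi}, this proves \eqref{keyineq}.
\end{proof}

We now combine Proposition \ref{key} with the energy identity.

\begin{prop}\label{remainder}
Let $R=1$. Set $s=r$ if $\delta=0$, and $s=\varrho$ if $\delta=1$. Let $\lambda=\lambda_\delta(A_{s,1})$, and let $W$, $U$, $\gamma$ be given by \eqref{alphabeta} and \eqref{test}. Then
\[
\lambda\ge\lambda_\delta(\Omega)\left(1+\frac{\cR}{n\omega_n\cE(\theta)}\right),
\]
where
\[
\cR:=(1-\lambda)\int_E|\nabla W|^2\,dx+\int_K|\nabla U-\gamma I|^2\,dx+\lambda\kappa_n\cF^2\ge0.
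\]
\end{prop}

\begin{proof}
Choose $a\in\R^n$ such that $V=U-a$ satisfies $\int V\,dm_\delta=0$. By \eqref{divU}, the flux of $V$ out of $K$ is $n\gamma|K|$. By the Cauchy--Schwarz inequality,
\[
\int_{\de K}|V|^2\dH\ge\frac{n^2\gamma^2|K|^2}{P(K)}=n\omega_n\gamma^2\varrho^{n+1}.
\]
The field $W$ satisfies the assumptions of Proposition \ref{key}. Hence
\[
\int|V|^2\,dm_\delta\ge n\omega_n\left(1+\delta s^{n+1}\gamma^2\right)-\int_E|\nabla W|^2\,dx+\kappa_n\cF^2.
\]
Let $\mathcal N=\int_\Omega|\nabla V|^2\,dx$. We multiply the last inequality by $\lambda$, and we use \eqref{shellineq} with $t=\theta\ge s^n$ and then Lemma \ref{energy}. The result is
\[
\lambda\int|V|^2\,dm_\delta\ge\mathcal N+\cR.
\]
By \eqref{vector}, $\lambda\mathcal N\ge\lambda_\delta(\Omega)(\mathcal N+\cR)$. Finally, $\mathcal N>0$ because $\dv V=n\alpha>0$ in $\Omega$, and $\mathcal N\le n\omega_n\cE(\theta)$ by Lemma \ref{energy}.
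\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
The inequalities follow from Proposition \ref{remainder}, and they are equalities for concentric balls.

Conversely, if equality holds, then $\cR=0$. In particular $\cF=0$, so that $\Omega_0=B_1$ after a translation. Moreover $W=0$ in $E$, that is,
\[
F_K(x)=\theta\,\frac{x}{|x|^n}\qquad\text{for }|x|>1.
\]
By analyticity, this identity extends to the connected set $\R^n\setminus(\overline K\cup\{0\})$. Since $F_K$ is bounded and continuous, we have $0\in K$, and the identity also holds on $\de K$.

Next, $\nabla U=\gamma I$ in $K$, which now means that $\nabla F_K=I$ there. So on each component $K'$ of $K$ we have $F_K(x)=x-p$ for some $p\in\R^n$. Thus
\[
\left(1-\theta|x|^{-n}\right)x=p\qquad\text{on }\de K'.
\]
If $p\ne0$, then $\de K'$ is contained in a line, which is impossible. Hence $\de K'\subset\de B_r$ and $K'=B_r$. We conclude that $K=B_r$.
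\end{proof}

For a doubly connected planar domain, we correct $U$ so that its trace on $\de K$ extends holomorphically to the exterior of $K$. The perimeter of $K$ then disappears from the estimate.

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
Both $\de\Omega_0$ and $\de K$ are Lipschitz Jordan curves. Let $c$ and $c_K$ be their logarithmic capacities. By \eqref{area}, $c\ge1$ and $c_K\ge r$, and $c_K=r$ only if $K$ is a disk. Let $\lambda=\sigma_1(A_{r,1})$, and let $U$ be given by \eqref{alphabeta} and \eqref{test}. By Lemma \ref{shell},
\begin{equation}\label{relations}
2\alpha=1+\lambda=\gamma(1-\lambda r),\qquad\gamma r^2=\alpha r^2+\beta.
\end{equation}
Since $\nabla U$ is symmetric, \eqref{divU} says that $\de_zU=\alpha$ in $\Omega$ and $\de_zU=1$ in $E$.

\smallskip
\emph{Step 1: the test function.} Let $G_K=\C\setminus\overline K$. By Dirichlet's principle, there is a harmonic function on $G_K$ with finite Dirichlet integral and with trace $U-\gamma z$ on $\de K$. It is regular at infinity, and $G_K\cup\{\infty\}$ is simply connected. So it has the form $k_1+\bar k_2$, with $k_1,k_2\in\cD(G_K)$. Define
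\[
V=U-\bar k_2-a\qquad\text{in }G_K,
\]
where $a\in\C$ is chosen so that $\int_{\de\Omega}V\,ds=0$. Then, for some $h\in\cD(E)$,
\[
\de_zV=\alpha\ \text{ in }\Omega,\qquad V=z+\bar h\ \text{ in }E,\qquad V=\gamma z+k_1-a\ \text{ on }\de K.
\]

\smallskip
\emph{Step 2: its energy.} Let $Y=V-2\alpha z$, extended to $K$ as an $H^1$ function, and let $J_Y=|\de_zY|^2-|\de_{\bar z}Y|^2$ be its Jacobian. In $\Omega$ we have $\de_zY=-\alpha$, and so $|\nabla V|^2=2\alpha^2+2|\de_{\bar z}V|^2=4\alpha^2-2J_Y$. Hence
\begin{equation}\label{energyV}
\int_\Omega|\nabla V|^2\,dx=4\pi\alpha^2(1-r^2)-2\int_{\Omega_0}J_Y\,dx+2\int_KJ_Y\,dx.
\end{equation}
The last two integrals depend only on the traces of $Y$. Indeed, let $D$ be the interior of a Lipschitz Jordan curve, with exterior conformal map $\psi$. Let $X\in H^1_{\rm loc}(\C)$ be harmonic outside $\overline D$, with
\[
X\circ\psi=b\,\zeta+p_0+\sum_{k\ge1}\left(p_k\zeta^{-k}+q_k\bar\zeta^{-k}\right).
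\]
We apply Stokes' formula in the region bounded by $\psi(\{|\zeta|=t\})$ and let $t\downarrow1$. This gives
\begin{equation}\label{jacobian}
\int_DJ_X\,dx=\pi\Big(|b+q_1|^2+\sum_{k\ge2}k|q_k|^2-\sum_{k\ge1}k|p_k|^2\Big).
\end{equation}

\smallskip
\emph{Step 3: the outer boundary.} In $E$ we have $Y=-\lambda z+\bar h$. By \eqref{jacobian} and \eqref{area},
\[
\int_{\Omega_0}J_Y\,dx=\pi\Big(\lambda^2-2\lambda c\re h_1+\sum_{k\ge1}k|h_k|^2\Big).
\]
Since $\lambda<1$ and $c\ge1$, \eqref{antihol} yields
\begin{equation}\label{outer}
\begin{split}
2\int_{\Omega_0}J_Y\,dx+\lambda\int_{\de\Omega_0}|V|^2\,ds&\ge2\pi\lambda\left(\lambda-2c\re h_1+|c+h_1|^2\right)\\
&\ge2\pi\lambda(\lambda+1).
\end{split}
\end{equation}

\smallskip
\emph{Step 4: the inner boundary.} By \eqref{relations}, $Y=\gamma\lambda r\,z+k_1-a$ on $\de K$. We apply \eqref{jacobian} to the function equal to $Y$ in $K$ and to this holomorphic function in $G_K$. We get $\int_KJ_Y\,dx\le\pi(\gamma\lambda rc_K)^2$. By \eqref{hol}, $\int_{\de K}|V|^2\,ds\ge2\pi\gamma^2c_K^3$. Since $c_K\ge r>\lambda r^2$,
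\begin{equation}\label{inner}
\begin{split}
\lambda\int_{\de K}|V|^2\,ds-2\int_KJ_Y\,dx&\ge2\pi\lambda\gamma^2c_K^2(c_K-\lambda r^2)\\
&\ge2\pi\lambda\gamma^2r^3(1-\lambda r).
\end{split}
\end{equation}
The last inequality is strict unless $K$ is a disk.

\smallskip
\emph{Step 5: conclusion.} From \eqref{energyV}, \eqref{outer}, \eqref{inner} and \eqref{relations} we obtain
\[
\int_\Omega|\nabla V|^2\,dx-\lambda\int_{\de\Omega}|V|^2\,ds\le4\pi\alpha\left(\alpha(1-r^2)-\lambda-\lambda\gamma r^3\right).
\]
By \eqref{relations} again, $\lambda\gamma r^3=(\gamma-2\alpha)r^2=\beta-\alpha r^2$. So the right-hand side equals $4\pi\alpha(\alpha-\beta-\lambda)=0$. As $V$ is not constant in $\Omega$, \eqref{vector} gives $\sigma_1(\Omega)\le\lambda$. If equality holds, then $K$ is a disk, and the equality case of (ii) applies.
\end{proof}

For a spherical obstacle, the remainder in Proposition \ref{remainder} also controls the position of $\Omega_0$. This leads to the stability estimate.

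\begin{thm}\label{stability}
Let $n\ge2$ and $0<r<R$. There is $C=C(n,r,R)>0$ with the following property. If $\Omega_0$ is a bounded Lipschitz domain with $B_r\Subset\Omega_0$ and $|\Omega_0|=|B_R|$, and $\Omega=\Omega_0\setminus\overline{B_r}$, then
\begin{align*}
\mu_1(A_{r,R})&\ge\mu_1(\Omega)\left(1+C\,|\Omega\triangle A_{r,R}|^2\right),\\
\sigma_1(A_{r,R})&\ge\sigma_1(\Omega)\left(1+C\,|\Omega\triangle A_{r,R}|^2\right).
\end{align*}
\end{thm}

\begin{proof}
Let $R=1$. Here $C$ denotes positive constants depending only on $n$ and $r$. By Proposition \ref{remainder}, it is enough to prove that $|\Omega_0\triangle B_1|^2\le C\cR$.

Let $y$ satisfy $|\Omega_0\triangle B_1(y)|=\cF$. We know that $\cF^2\le C\cR$ and $|\Omega_0\triangle B_1|\le2\omega_n$. So we may assume that $y\ne0$, and that $\cF$ is smaller than any given constant depending on $n$ and $r$. If $\cF<|B_r|$, then $B_1(y)$ meets $B_r$, and so $|y|<2$. The set
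\[
\Sigma=\left\{x\ :\ 4<|x|<5,\ x\cdot y\le-\tfrac12|x||y|\right\}
\]
is disjoint from $B_1(y)$, and its measure depends only on $n$. We may thus assume that $|\Sigma\cap\Omega_0|\le\cF\le|\Sigma|/4$. In a neighborhood of $\Sigma$,
\[
\frac W\beta=W_0+W_1,\qquad W_0=\frac{x}{|x|^n}-\frac{x-y}{|x-y|^n},\qquad W_1=F_{B_1(y)}-F_{\Omega_0}.
\]
On $\Sigma$ we have $|x-y|\ge|x|+|y|/2$, and hence
\[
|\nabla W_0|\ge\sqrt{n(n-1)}\left(|x|^{-n}-|x-y|^{-n}\right)\ge\frac{|y|}{C}.
\]
By the weak type $(1,1)$ Calder\'on--Zygmund inequality \cite[Chapter II]{St}, we have $|\{|\nabla W_1|>t\}|\le C\cF/t$ for all $t>0$. Thus $|\nabla W_1|\le C\cF$ outside a set of measure at most $|\Sigma|/4$.

It follows that $|y|\le C(|\nabla W|+\cF)$ on a subset of $\Sigma\cap E$ of measure at least $|\Sigma|/2$. Squaring and integrating, we get $|y|^2\le C\cR$. Since $|\Omega_0\triangle B_1|\le\cF+C|y|$, the proof is complete.
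\end{proof}

\begin{rem}
The exponent $2$ cannot be lowered. Take $\Omega_0=B_R(\eps e_1)$, so that $|\Omega\triangle A_{r,R}|$ is of order $\eps$. The first variation of the $n$-fold eigenvalue is a matrix whose entries are integrals over $\de B_R$ of an even function times $x_1$. This matrix vanishes, and so the eigenvalue changes by $O(\eps^2)$. For $\sigma_1$, see also \cite{DZ}.
\end{rem}

\begin{rem}
The cases of \eqref{mainS} that remain open are those of several holes in the plane and of nonspherical obstacles in dimension $n\ge3$. In these cases, since $\sigma_1\le\mu_1$, Theorem \ref{main} gives
\[
\sigma_1(\Omega)\le\min\left\{\sigma_1(A_{\varrho,R}),\ \mu_1(A_{r,R})\right\}.
\]
\end{rem}

\end{document}
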